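# Sharp Existence and Exponentially Accurate Approximation of the Intrinsic Location Parameter of a Diffusion Process

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $X$ be a diffusion process and $\psi$ a map into a Riemannian manifold $M$. The intrinsic location parameter (ILP) of $\psi(X_\delta)$ is a substitute for its mean, defined through the heat flow of harmonic mappings. Darling computed its derivative with respect to the noise intensity $\gamma$, assuming that this possibly degenerate flow exists and depends smoothly on $\gamma$. We prove that assumption, with an optimal constant. If $M$ has dimension $q$ and curvature at most $\kappa$, the flow stays smooth while $\kappa\mathcal E<q/(q-1)$, where $\mathcal E$ is an energy computed from $X$ and $\psi$ alone. For every $q\ge 2$ this is false with any larger constant. We then expand the ILP to all orders in $\gamma$ and give an explicit error bound. For analytic data a suitable truncation has error $O(e^{-c/\gamma})$, which is the best possible order.

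RÉSUMÉ: Nous établissons l'existence du paramètre intrinsèque de centrage d'une diffusion, même dégénérée, sous une condition d'énergie dont la constante $q/(q-1)$ est optimale en toute dimension $q\ge2$. Nous en donnons le développement à tout ordre en l'intensité du bruit, avec une borne d'erreur explicite. Pour des données analytiques, une troncature convenable laisse une erreur exponentiellement petite.

## 1 Introduction

### 1.1 Background

When $\psi$ is vector-valued, the mean of $\psi(X_\delta)$ is the starting point of a martingale ending at $\psi(X_\delta)$, and it is found by solving a linear heat equation. When $\psi$ takes values in a Riemannian manifold, the martingale becomes a $\Gamma$-martingale, and the equation becomes the harmonic map heat flow with drift. Darling [7] defined the ILP as the value $u(\delta,x_0)$ of this flow.

The main theorem of [7] (Theorems 4.5 and 4.7 there) computes $\partial u^\gamma/\partial\gamma$ at $\gamma=0$, where $\gamma$ multiplies the diffusion variance. It rests on Hypothesis II of that paper, which postulates a unique $C^2$ family of solutions $u^\gamma$, and it has no error bound. Section 8 of [7] asks for conditions ensuring existence and for such a bound.

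Martingales with prescribed terminal value were constructed under convexity assumptions by Kendall [15], Darling [6] and Blache [3]. The closest predecessor of our existence theorem is Picard [21], who uses instead a smallness condition, relative to the curvature, on the Malliavin derivative of the terminal value. That idea is also our starting point. See also Thalmaier [25] on blow-up, Harter and Richou [13] on general quadratic systems, and Chen and Ye [4] on global solutions in an $L^2$ sense. For the sub-Laplacian of a compact bracket-generating structure, Dong [8] proved short-time existence, and global existence when the compact target has non-positive curvature. We know of no optimal threshold in these works.

As for expansions, Arnaudon [1] constructed analytic families of martingales under a convexity assumption. Fujii and Takahashi [11] obtained small-noise expansions of every order for backwards SDE with Lipschitz drivers. Kramkov and Pulido [16] expanded quadratic systems in the size of a BMO terminal value.

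### 1.2 Main Results

All data are assumed $C^\infty$, where [7] starts from $C^2$ data. No ellipticity, bracket, constant-rank or convexity condition is imposed.

- **Sharp existence (Theorem 4.2).** On compact manifolds, and on Euclidean spaces under bounds on the data, the ILP exists and is smooth in $\gamma$ provided $(q-1)\kappa\,\mathcal E<q$. The constant is optimal in every dimension $q\ge2$.
- **Expansion (Theorem 4.4).** On arbitrary manifolds there are intrinsic vectors $I_1,I_2,\dots$ at the noiseless value $y$, of which $I_1$ is Darling's, with
$$\exp_y^{-1}V_0=\gamma I_1+\dots+\gamma^nI_n+O(\gamma^{n+1}+\operatorname{def}(V)).$$
Here $V$ is any $\Gamma$-martingale ending at $\psi(X_\delta)$, and $\operatorname{def}(V)<1$ is the probability that it leaves a fixed ball about $y$. For the martingale defining the ILP this probability is exponentially small. For analytic data, taking $n$ proportional to $1/\gamma$ replaces $\gamma^{n+1}$ by $e^{-c/\gamma}$.
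- **Error bound (Theorem 4.6).** At a fixed noise level, the error of Darling's formula obeys a bound with no unspecified constants.

## 2 The Diffusion Process and its Transported Energy

### 2.1 Diffusion Process Model

Let $\xi,A_0,A_1,\dots,A_m$ be vector fields on a $p$-dimensional manifold $N$, and put $\Delta=\sum_jA_j^2+2A_0$. Sums over $j$ run from $1$ to $m$. For $\gamma\ge0$ set $Y_0=\xi+\gamma A_0$ and $Y_j=\sqrt\gamma A_j$. The process $X$ solves the Stratonovich equation

$$dX=Y_0(X)\,dt+\sum_jY_j(X)\circ dW^j, \tag{1}$$

and has generator

$$L=\xi+\frac\gamma2\Delta=Y_0+\frac12\sum_jY_j^2. \tag{2}$$

In [7], $A_0=-\frac12\sum_j\nabla_{A_j}A_j$ for a particular torsion-free connection $\nabla$. We use this form of $A_0$ only when comparing formulas.

Let $(M,h)$ be a $q$-dimensional Riemannian manifold, with distance $d$, Levi-Civita connection $\bar\nabla$ and local connector $\bar\Gamma$. The curvature $R$ is signed so that $\langle R(a,b)b,a\rangle$ is the sectional curvature for orthonormal $a,b$. A map $\psi:N\to M$ is given.

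Write $C_b^\infty$ for the functions that are bounded together with all their derivatives. The global results use the following assumption.

***Hypothesis S*** *Either $N$ is compact, or $N=\mathbb R^p$ and $D\xi,A_0,\dots,A_m,D\psi\in C_b^\infty$. Either $M$ is compact and isometrically embedded in $\mathbb R^l$, or $M=\mathbb R^q$ (so $l=q$) with $h,h^{-1}\in C_b^\infty$. The sectional curvatures of $M$ are at most $\kappa$, where $\kappa\ge0$.*

When $N$ is compact we embed it in some $\mathbb R^d$, and extend the vector fields and $\psi:N\to\mathbb R^l$ with compact support. Otherwise $d=p$.

### 2.2 Rotated Variations

Assume Hypothesis S, and let $b$ be the Itô drift of (1). Let $\omega$ be a progressively measurable process of skew-symmetric $m\times m$ matrices, with $E\int_0^t|\omega|^2ds<\infty$ for all $t$. Given $X_0=x$ and $v\in T_xN$, define $J$ by $J_0=v$ and

$$dJ=Db(X)J\,dt+\sum_j\Big(DY_j(X)J+\sum_k\omega_{kj}Y_k(X)\Big)dW^j. \tag{3}$$

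This is the variation of $X$ when its starting point is moved and its noise is infinitesimally rotated, a device familiar from analysis on path space (Driver [9]). We have $E\sup_{s\le t}|J_s|^2<\infty$.

For smooth $F$, Itô's formula gives

$$d(DF\,J)=D(LF)J\,dt+\sum_j\Big(D(Y_jF)J+\sum_k\omega_{kj}Y_kF\Big)dW^j. \tag{4}$$

Indeed, for $\omega=0$ this is the derivative of Itô's formula for $F(X)$. The only additional drift is $\sum_{j,k}\omega_{kj}D^2F(Y_j,Y_k)$, which vanishes by skew-symmetry. If $F$ depends on time, $L$ is replaced by $\partial_t+L$.

Thus (3) has the same form in all coordinate systems. Applying (4) to local coordinates that vanish on $N$ shows that the normal part of $J$ solves a homogeneous linear equation. Hence $J$ stays tangent to $N$.

### 2.3 Definition: the Transported Energy

*Put*

$$n_t(v)=\inf_\omega E|d\psi\,J_t|_h^2,\qquad G(t)=\sup_{x\in N}\sum_jn_t(Y_j(x)),\qquad \mathcal E(\gamma,\delta)=\int_0^\delta G(t)\,dt. \tag{5}$$

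The function $G$ is Borel, because $n_t(v)$ is upper semicontinuous in $(t,v)$ and $N$ is $\sigma$-compact.

Any choice of $\omega$ gives an upper bound. The choice $\omega=0$ bounds $G(t)$ by $2\gamma$ times the supremum of the mean energy density of $\psi\circ\Phi_t$, where $\Phi_t$ is the stochastic flow of (1). In particular, for $\gamma$ in a bounded set,

$$n_t(v)\le Ce^{Ct}|v|^2,\qquad \mathcal E(\gamma,\delta)\le C\gamma\delta e^{C\delta}. \tag{6}$$

## 3 Γ-Martingales

We use the calculus of Emery [10]. A continuous semimartingale $U$ in $M$ has *drift* $\beta_t\in T_{U_t}M$ if, for all smooth $f$,
$$f(U)-\tfrac12\int\bar\nabla df(dU,dU)-\int df(\beta)\,dt$$
is a local martingale. It is a $\Gamma$-martingale if $\beta=0$. Its Riemannian quadratic variation is written $\langle U\rangle$.

Put $\operatorname{sn}(r)=\sin(\sqrt\kappa r)/\sqrt\kappa$, read as $r$ when $\kappa=0$, and $\operatorname{tn}(r)=\sqrt\kappa\tan(\sqrt\kappa r)$. The next lemma is a form of the distance estimates of Jäger and Kaul [14] and Picard [22]. Its useful feature is that $\langle V\rangle$ does not appear.

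### 3.1 Lemma

*Let $V$ be a $\Gamma$-martingale, and let $U$ have bounded drift $\beta$ and bounded $d\langle U\rangle/dt$. Suppose $d(U_t,V_t)\le r_0$, where $r_0$ is less than both $\pi/(2\sqrt\kappa)$ and the injectivity radius at $U_t$. Suppose the sectional curvatures along the connecting geodesics are at most $\kappa$. Then*

$$d(U_t,V_t)+\int_0^t|\beta_s|\,ds+\frac12\int_0^t\operatorname{tn}(d(U_s,V_s))\,d\langle U\rangle_s \tag{7}$$

*is a submartingale.*

Proof: Take two points at distance $r\in(0,r_0]$, joined by a unit-speed geodesic $c$, and tangent vectors $w,w'$ at them. Let $\mathsf J$ be the normal part of the Jacobi field with end values $w,w'$. The function $g(s)=\operatorname{tn}(r-s)$ satisfies $g'=-\kappa-g^2$ and $g(r)=0$. The second variation formula shows that the Hessian of $d$ in the direction $(w,w')$ is at least

$$\int_0^r(|\mathsf J'|^2-\kappa|\mathsf J|^2)\,ds=\int_0^r\big(|\mathsf J'-g\mathsf J|^2+(g|\mathsf J|^2)'\big)ds\ge-\operatorname{tn}(r)|w|^2.$$

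The function $(\epsilon^2+d^2)^{1/2}$ is smooth across the diagonal. It is a convex, increasing, 1-Lipschitz function of $d$, so its Hessian has the same lower bound. Itô's formula on $M\times M$ now shows that (7), with this function as its first term, is a local submartingale, bounded on bounded time intervals. Let $\epsilon\to0$. ◊

## 4 Existence and Taylor Approximation of the Intrinsic Location Parameter

### 4.1 The Family of Heat Flows

The tension of a map $v:N\to M$ is $\tau(v)=\sum_j\bar\nabla_{A_j}(dv\,A_j)+2\,dv\,A_0$. For time-dependent $v$, define the residual

$$\operatorname{res}(v)=\partial_tv-dv\,\xi-\frac\gamma2\tau(v). \tag{8}$$

By Itô's formula, $s\mapsto v(t-s,X_s)$ has drift $-\operatorname{res}(v)$, and its quadratic variation grows at rate $\sum_j|dv\,Y_j|^2$. The heat flow is

$$\operatorname{res}(u^\gamma)=0\ \text{ on }[0,\delta]\times N,\qquad u^\gamma(0,\cdot)=\psi. \tag{9}$$

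A solution gives a $\Gamma$-martingale $V_t=u^\gamma(\delta-t,X_t)$ ending at $\psi(X_\delta)$. Its initial value $u^\gamma(\delta,x_0)$ is the ILP.

### 4.2 Theorem (Sharp Existence)

*(a) Assume Hypothesis S. Then (9) has at most one $C^{1,2}$ solution with bounded $du^\gamma$. Let $\mathcal G\subset[0,\infty)$ be a compact interval, possibly a single point, such that*

$$(q-1)\,\kappa\,\sup_{\gamma\in\mathcal G}\mathcal E(\gamma,\delta)<q. \tag{10}$$

*Then this solution exists for every $\gamma\in\mathcal G$. It is $C^\infty$ in $(\gamma,t,x)$, and*

$$|du^\gamma(t,x)\,v|_h^2\le\frac{2\,n_t(v)}{1-\frac{q-1}{q}\,\kappa\,\mathcal E(\gamma,t)}. \tag{11}$$

*(b) Let $q\ge2$ and $\theta>0$, and let $M$ be the unit sphere $S^q$, so that $\kappa=1$. There are a compact Riemannian manifold $N$, with $X$ its Brownian motion and $\gamma=1$, a smooth map $\psi$, and a time $\delta$, such that $\mathcal E(1,\delta)<\frac q{q-1}+\theta$ and (9) has no $C^{1,2}$ solution.*

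#### 4.2.a Remarks

- By (6), condition (10) holds on $\mathcal G=[0,1]$ for small $\delta$. For any given $\delta$ it holds on $[0,\gamma_1]$ for small $\gamma_1$. So Hypotheses I and II of [7] follow from Hypothesis S, with uniqueness on $\mathbb R^p$ understood among solutions with bounded derivative. Darling anticipated that the criterion would involve the energy of $\psi$ composed with a flow.
- When $\kappa=0$ the solution is global, for arbitrary vector fields satisfying Hypothesis S.
- For a Riemannian domain, the factor $(q-1)/q$ is known from the Bochner formula; compare Sealey [23]. In the degenerate case that formula does not close, because it involves derivatives along brackets of the $A_j$. Section 6.2 replaces it by a matrix estimate.

### 4.3 The Taylor Coefficients

Hypothesis S is not needed from here until Theorem 4.6. Let $\phi_t$ be the local flow of $\xi$, so that $u^0(t,x)=\psi(\phi_tx)$. For a small vector field $w$ along $u^0$, put
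$$\mathcal T(w)=\big((d\exp_{u^0})_w\big)^{-1}\,\tau(\exp_{u^0}w).$$
Define vector fields $I_1,I_2,\dots$ along $u^0$ recursively by

$$I_{k+1}(t,x)=\frac12\int_0^t\mathcal T_k(s,\phi_{t-s}x)\,ds,\qquad \mathcal T_k=\frac1{k!}\frac{\partial^k}{\partial\gamma^k}\Big|_{\gamma=0}\mathcal T\Big(\sum_{i=1}^k\gamma^iI_i\Big). \tag{12}$$

The integrand stays in the single tangent space at $\psi(\phi_tx)$, so (12) is intrinsic. The approximation of order $n$ is

$$v_n^\gamma=\exp_{u^0}\Big(\sum_{k=1}^n\gamma^kI_k\Big). \tag{13}$$

The map $u^0$ is constant along each curve $t\mapsto(t,\phi_{-t}z)$. If a dot denotes differentiation along these curves, then
$$\operatorname{res}(\exp_{u^0}w)=(d\exp_{u^0})_w\big(\dot w-\tfrac\gamma2\mathcal T(w)\big).$$
Since $\dot I_{k+1}=\frac12\mathcal T_k$, we obtain, uniformly on compact sets,

$$\operatorname{res}(v_n^\gamma)=O(\gamma^{n+1}),\qquad v_n^\gamma(0,\cdot)=\psi. \tag{14}$$

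Fix $x_0$ and $\delta>0$ such that $x_t=\phi_t(x_0)$ exists on $[0,\delta]$, and put $y=\psi(x_\delta)$.

#### 4.3.a The First Two Coefficients

In the setting of [7], $\tau(v)=\nabla dv(\alpha)$ with $\alpha=\sum_jA_j\otimes A_j$. Write $\psi_t=\psi\circ\phi_t$ and $\Pi_t=\int_0^t(\phi_{-s})_*\alpha(x_s)\,ds$. Apply the chain rule for second fundamental forms to $\psi_\delta=\psi_{\delta-t}\circ\phi_t$, evaluate on $d\Pi_t$, and integrate:

$$2I_1(\delta,x_0)=\int_0^\delta\tau(\psi_{\delta-t})(x_t)\,dt=\nabla d\psi_\delta(x_0)(\Pi_\delta)-\int_0^\delta(\psi_{\delta-t})_*\nabla d\phi_t(x_0)\,d\Pi_t. \tag{15}$$

One more use of the chain rule, on $\psi\circ\phi_\delta$, turns this into formula (24) of [7].

The map $(d\exp)_{\gamma w}$ agrees with parallel transport up to $O(\gamma^2)$. So $\mathcal T_1$ is the covariant $\gamma$-derivative of $\tau(v_1^\gamma)$ at $0$. Commuting derivatives gives the leading error in Darling's formula:

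$$I_2(\delta,x_0)=\frac12\int_0^\delta\Big\{\sum_j\big[\bar\nabla_{A_j}\bar\nabla_{A_j}I_1+R(I_1,du^0A_j)\,du^0A_j\big]+2\bar\nabla_{A_0}I_1\Big\}(\delta-t,x_t)\,dt. \tag{16}$$

#### 4.3.b Definition

Fix $\varrho>0$ so small that the closed ball $\bar B(y,3\varrho)$ is compact, the injectivity radius exceeds $3\varrho$ on it, and $4\varrho\sqrt\kappa<\pi$ for some upper bound $\kappa\ge0$ on its sectional curvatures.

*Let $X$ solve (1), and let $V$ be a $\Gamma$-martingale for the same filtration, with non-random $V_0$. The defect of $V$ is*

$$\operatorname{def}(V)=1-P\Big(V_\delta=\psi(X_\delta)\ \text{ and }\ \sup_{t\le\delta}d(V_t,y)<\varrho\Big). \tag{17}$$

Explosion of $X$ by time $\delta$ counts towards the defect. No integrability is required of $V$.

### 4.4 Theorem (Expansion to All Orders)

*Let the manifolds and the smooth data be arbitrary. There is a neighbourhood $O$ of $x_0$ with the following properties, in which no constant depends on $V$, $\gamma$ or $x$.*

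*(a) For each $n\ge1$ there are $C_n,\gamma_n>0$ such that, if $0<\gamma\le\gamma_n$, $X_0=x\in O$ and $\operatorname{def}(V)<1$, then*

$$d\big(V_0,v_n^\gamma(\delta,x)\big)\le C_n\big(\gamma^{n+1}+\operatorname{def}(V)\big). \tag{18}$$

*(b) Suppose the vector fields, $\psi$ and $h$ are real-analytic. There are $C,c,c_1>0$ such that $|I_k(\delta,x_0)|\le(Ck)^k$ for all $k\ge1$. If $\gamma$ is small, $X_0=x_0$ and $\operatorname{def}(V)<1$, then*

$$\Big|\exp_y^{-1}V_0-\sum_{1\le k\le c_1/\gamma}\gamma^kI_k(\delta,x_0)\Big|\le C\big(e^{-c/\gamma}+\operatorname{def}(V)\big). \tag{19}$$

*(c) For small $\gamma$ and $x\in O$, there is a $\Gamma$-martingale with $\operatorname{def}(V)\le Ce^{-c/\gamma}$. If (9) has $C^{1,2}$ solutions $u^\gamma$, $0\le\gamma\le\gamma_1$, jointly continuous in $(\gamma,t,x)$, it can be chosen with $V_0=u^\gamma(\delta,x)$. The ILP then satisfies (18) and, for analytic data, (19), without the defect term.*

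The assumption in (c) is weaker than Hypothesis II of [7]. Under Hypothesis S it is supplied by Theorem 4.2.

### 4.5 Corollary (Random Initial Value Version)

*Let $u^\gamma$ be as in Theorem 4.4(c), and let $N$ carry a torsion-free connection. Define $H(\varepsilon,w)=\exp_y^{-1}u^{\varepsilon^2}(\delta,\exp_{x_0}w)$ near $(0,0)$, and extend $H$ in any bounded measurable way. Let $P_n$ be the Taylor polynomial of degree $n$ at $(0,0)$ of $\exp_y^{-1}v_n^{\varepsilon^2}(\delta,\exp_{x_0}w)$. If $U_0$ is a random vector in $T_{x_0}N$ with $E|U_0|^n<\infty$, then*

$$E\,H(\varepsilon,\varepsilon U_0)=E\,P_n(\varepsilon,\varepsilon U_0)+o(\varepsilon^n). \tag{20}$$

Take $n=2$, with $U_0$ centred and of covariance $\Sigma_0$. The main term is then $\varepsilon^2\{I_1+\frac12\nabla d\psi_\delta(\Sigma_0)\}$. By (15), this is the formula of Theorem 4.7 of [7].

### 4.6 Theorem (Explicit Error Bound)

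*Assume Hypothesis S, and (10) for a given $\gamma$. Let $v:[0,\delta]\times N\to M$ be $C^{1,2}$, with $v(0,\cdot)=\psi$ and $\partial_tv-dv\,\xi$ bounded. Let $a,e$ be bounded Borel functions with*
$$|\operatorname{res}(v)(t,\cdot)|\le a(t),\qquad \gamma\sum_j|dv(t,\cdot)A_j|^2\le e(t).$$
*Let $r_M$ be the smaller of $\pi/(2\sqrt\kappa)$ and the injectivity radius of $M$. If*

$$\mathcal B\equiv\int_0^\delta a(s)\exp\Big(\frac\kappa2\int_s^\delta e(t)\,dt\Big)ds<\operatorname{sn}(r_M), \tag{21}$$

*then $d(u^\gamma(\delta,x),v(\delta,x))\le\operatorname{sn}^{-1}(\mathcal B)$ for all $x\in N$.*

#### 4.6.a Remark: Use of the Bound

Under Hypothesis S, the $I_k$ are bounded with bounded spatial derivatives on $[0,\delta]\times N$. So $v=v_n^\gamma$ is admissible, with $a=O(\gamma^{n+1})$ and $e=O(\gamma)$. For $n=\gamma=1$, $v$ is the approximation (26) of [7]. Evaluating the residual requires only ODEs and integrals.

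## 5 Examples Showing that the Results are Sharp

### 5.1 Blow-up just above the Threshold

We prove Theorem 4.2(b). We take a heat flow that blows up, and superimpose fast random rotations of the target. These do not affect the blow-up, but they bring the transported energy down to nearly $q/(q-1)$.

#### 5.1.a The Model

Chen and Ding [5] proved the following for compact manifolds, with domain of dimension at least three. In a non-trivial homotopy class whose infimum of energy is zero, every smooth map of sufficiently small energy has a heat flow whose derivative becomes unbounded in finite time.

The Hopf map $S^3\to S^2$, precomposed with conformal dilations, has arbitrarily small energy. Since $S^2$ is totally geodesic in $S^q$, we obtain a solution $\varphi_t:S^3\to S^q$ of $\partial_t\varphi=\frac12\tau(\varphi)$ that blows up at a time $T_*<\infty$.

Let $\{E_a\}$ be the matrices $e_ie_k^T-e_ke_i^T$, $i<k$, taken as an orthonormal basis of $\mathfrak{so}(q+1)$. For a unit vector $w$ and $S\perp w$,

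$$\sum_aE_a^2=-qI,\qquad\sum_a|E_aw|^2=q,\qquad\sum_a\langle S,E_aw\rangle^2=|S|^2. \tag{22}$$

Let $B_1,B_2,B_3$ be a left-invariant orthonormal frame on $S^3$. For $0<\eta\le1$ take
$$N=SO(q+1)\times S^3,\qquad\psi(g,z)=g\,\varphi_0(z),\qquad\xi=A_0=0,\qquad\gamma=1,$$
with noise fields $E_ag$ and $\sqrt\eta B_i$. Then $X$ is Brownian motion for a bi-invariant product metric. We measure $|v|$ in the metric for $\eta=1$, and all constants below are independent of $\eta$.

By (22), the map $g\mapsto gw$ has zero tension. Hence $u(t,g,z)=g\,\varphi_{\eta t}(z)$ solves (9) up to the time $\delta=T_*/\eta$, where its derivative blows up. By the uniqueness in Theorem 4.2(a), there is no $C^{1,2}$ solution on $[0,\delta]\times N$.

#### 5.1.b Three Choices of Rotation

For $\Omega\in\mathfrak{so}(q+1)$, the relation $[\Omega,E_a]=\sum_b\omega_{ba}E_b$ defines a skew-symmetric matrix $\omega$. We rotate the noise of the first factor in this way, and leave the other noise alone. Each $\Omega$ below is linear in $J$ with bounded coefficients. Hence $\omega$ is admissible and $E|J_t|^2\le e^{Ct}|v|^2$.

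*First choice.* Put $w=\psi(X)$, $S=d\psi\,J$ and $\Omega=Sw^T-wS^T$. Then $\Omega w=S$, so
$$E_aS+[\Omega,E_a]w=\Omega E_aw=-\langle S,E_aw\rangle w.$$
Formula (4), with $F=\psi$, becomes
$$dS=\Big(-\frac q2S+O(\eta|J|)\Big)dt-\sum_a\langle S,E_aw\rangle w\,dW^a+\sum_iO(\sqrt\eta|J|)\,dW^i.$$
By (22), $\frac d{dt}E|S|^2\le-(q-1)E|S|^2+C\eta E|J|^2$. Therefore, with $C_t$ increasing in $t$,

$$n_t(v)\le e^{-(q-1)t}|d\psi\,v|^2+\eta C_t|v|^2. \tag{23}$$

*Second choice.* Take $\Omega=0$ until time $t-s$, and the first choice afterwards. The stochastic flow consists of isometries, so $|J_{t-s}|=|v|$. Thus

$$n_t(v)\le\big(Ce^{-(q-1)s}+\eta C_s\big)|v|^2,\qquad t\ge s. \tag{24}$$

*Third choice.* Let $v$ be tangent to the first factor. Then so is $J$, and we write $J=\Xi g$ with $\Xi$ skew-symmetric. Take $\Omega=\Xi/2$. Formula (4), with $F(g,z)=g$, gives
$$dJ=-\frac q2J\,dt+\frac12\sum_a(E_a\Xi+\Xi E_a)\,g\,dW^a.$$
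The matrix $E_a\Xi$ has symmetric part $\frac12(E_a\Xi+\Xi E_a)$ and skew part $\frac12[E_a,\Xi]$. In the Frobenius norm, $\sum_a|E_a\Xi|^2=q|\Xi|^2$. So the drift of $|J|^2$ is $-\frac14\sum_a|[E_a,\Xi]|^2$. This is at most $-c|J|^2$ for some $c>0$, because $\mathfrak{so}(q+1)$ has trivial centre for $q\ge2$. For such $v$,

$$n_t(v)\le Ce^{-ct}|v|^2. \tag{25}$$

#### 5.1.c The Transported Energy

Fix $s>0$. For $t\le s$, (22) and (23) give $G(t)\le qe^{-(q-1)t}+\eta C_s'$.

For $t\ge s$, use (25) on the fields $E_ag$ and (24) on the fields $\sqrt\eta B_i$. This gives
$$G(t)\le Ce^{-ct}+3\eta\big(Ce^{-(q-1)s}+\eta C_s\big).$$

Integrating up to $T_*/\eta$,
$$\limsup_{\eta\to0}\mathcal E(1,T_*/\eta)\le\frac q{q-1}+Ce^{-cs}+CT_*e^{-(q-1)s}.$$
Letting $s\to\infty$ proves Theorem 4.2(b). ◊

### 5.2 The Exponential Remainder is Optimal

Take $N=M=\mathbb R$, $X=\sqrt\gamma W$, $\delta=1$ and $\psi(x)=(1+x^2)^{-1}$. The ILP is $E\psi(X_1)$, and $I_k(1,0)=(-1)^k(2k-1)!!$. So the coefficients grow at the rate allowed in Theorem 4.4(b), and the series diverges.

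For every $n$, the error after $n$ terms has absolute value
$$E\frac{X_1^{2n+2}}{1+X_1^2}\ge\frac12P(|X_1|\ge1).$$
For small $\gamma$ this exceeds $e^{-1/\gamma}$. Thus no truncation improves on the order in (19).

### 5.3 The Defect Term is Necessary

Take $M=\mathbb R/2\pi\mathbb Z$ and $\psi\equiv0$, so that every $I_k$ vanishes. Let $F\in\mathcal F_\delta$ have small probability $\theta$, and let $V_t=2\pi P(F\mid\mathcal F_t)$ modulo $2\pi$.

This is an $H^2$ $\Gamma$-martingale ending at $0$. Doob's inequality gives $\varrho\operatorname{def}(V)\le2\pi\theta=d(V_0,0)$. So the linear dependence on the defect in (18) cannot be improved.

## 6 Proof of Theorem 4.2(a)

Steps I and II prove (11) for any smooth solution $u$ with bounded $du$ on $[0,T]\times N$, where $T\le\delta$. Step III uses this estimate to construct the solution.

### 6.1 Step I: A Martingale Formula for the Derivative

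Put $Z_j=du\,Y_j$ and $\mathcal R=\sum_jR(\cdot,Z_j)Z_j$. This is a bounded field of symmetric endomorphisms of $T_uM$.

Fix $t\le T$, start $X$ at $x$, and let $/\!/_s$ be parallel transport along $u(t-s,X_s)$. With $J$ as in (3), set
$$S_s=/\!/_s^{-1}\,du(t-s,X_s)J_s,\qquad\mathcal R_s=/\!/_s^{-1}\,\mathcal R(t-s,X_s)\,/\!/_s.$$
We claim that

$$dS_s=-\tfrac12\mathcal R_sS_s\,ds+d(\text{local martingale}). \tag{26}$$

For $\omega=0$ this is the stochastic Jacobi equation of [1], [2], which we verify directly. In that case $J$ is the diffusion on $TN$ driven by the complete lifts $Y_j^c$. Regard $\mathsf S(t,v)=du(t)v$ as a vector field along a map from $[0,T]\times TN$ to $M$. Commuting covariant derivatives gives
$$\bar\nabla_t\mathsf S=\bar\nabla_v\partial_tu,\qquad\bar\nabla_{Y_0^c}\mathsf S=\bar\nabla_v(du\,Y_0),\qquad\bar\nabla_{Y_j^c}\bar\nabla_{Y_j^c}\mathsf S=\bar\nabla_v\bar\nabla_{Y_j}Z_j-R(\mathsf S,Z_j)Z_j.$$
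Equation (9) reads $\partial_tu=du\,Y_0+\frac12\sum_j\bar\nabla_{Y_j}Z_j$. Hence
$$\Big(-\bar\nabla_t+\bar\nabla_{Y_0^c}+\frac12\sum_j\bar\nabla_{Y_j^c}\bar\nabla_{Y_j^c}\Big)\mathsf S=-\frac12\mathcal R\,\mathsf S,$$
and the covariant Itô formula gives (26).

For general $\omega$, work in a chart of $M$. By (4), the differential of $du\,J$ acquires only the term $\sum_{j,k}\omega_{kj}Z_k\,dW^j$. Its bracket with $/\!/^{-1}$ contributes the drift $/\!/^{-1}\sum_{j,k}\omega_{kj}\bar\Gamma(Z_j,Z_k)$, which is zero by skew-symmetry. So (26) still holds.

Let $K$ solve $dK_s=\frac12K_s\mathcal R_s\,ds$ with $K_0=I$. Both $K$ and $K^{-1}$ are bounded. By (26), $KS$ is a local martingale, and it is dominated by $C\sup_s|J_s|$. Thus $du(t,x)v=E[K_tS_t]$.

Define a positive definite endomorphism of $T_{u(t,x)}M$, which does not depend on $\omega$ or $v$, by
$$Q(t,x)=E[K_tK_t^*].$$
The Cauchy–Schwarz inequality gives $\langle w,du\,v\rangle^2\le\langle w,Qw\rangle\,E|S_t|^2$ for all $w$. Take $w=Q^{-1}du\,v$, note that $|S_t|=|d\psi\,J_t|$, and minimize over $\omega$:

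$$\big\langle du(t,x)v,\;Q(t,x)^{-1}du(t,x)v\big\rangle\le n_t(v). \tag{27}$$

### 6.2 Step II: A Closed Inequality for the Trace of $Q^{q-1}$

If $q=1$, then $\mathcal R=0$ and $Q=I$, so (27) gives (11). Assume $r\equiv q-1\ge1$. We estimate a convex function of $Q$, in the spirit of Hamilton's maximum principle for systems [12].

Put $Q_s=/\!/_s^{-1}Q(t-s,X_s)/\!/_s$. The Markov property gives $E[K_tK_t^*\mid\mathcal F_s]=K_sQ_sK_s^*$. Hence $Q_s$ has a bounded continuous version, with $Q_t=I$ and
$$dQ_s=-\tfrac12(\mathcal R_sQ_s+Q_s\mathcal R_s)\,ds+d(\text{martingale}).$$
The function $\operatorname{tr}Q^r$ is convex on positive definite matrices. Itô's formula therefore gives

$$\operatorname{tr}Q(t,x)^r\le q+r\,E\int_0^t\operatorname{tr}(\mathcal RQ^r)(t-s,X_s)\,ds. \tag{28}$$

To bound the integrand at a point $(s,x)$, take an orthonormal eigenbasis $e_i$ of $Q$, with eigenvalues $\lambda_i$. Put
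$$z_i=\sum_j\langle Z_j,e_i\rangle^2,\qquad\ell=\Big(\frac1q\operatorname{tr}Q^r\Big)^{1/r}.$$
We use three facts.

- The curvature bound gives $\langle\mathcal Re_i,e_i\rangle\le\kappa\sum_{k\ne i}z_k$.
- Summing (27) over $v=Y_j(x)$ gives $\sum_kz_k/\lambda_k\le G(s)$.
- Because $r+1=q$, the function $\lambda\mapsto\lambda(q\ell^r-\lambda^r)$ on $[0,\infty)$ is largest at $\lambda=\ell$, where it equals $r\ell^{r+1}$. This is the reason for the exponent $q-1$.

Together they give

$$\operatorname{tr}(\mathcal RQ^r)\le\kappa\sum_k\frac{z_k}{\lambda_k}\,\lambda_k(q\ell^r-\lambda_k^r)\le\kappa\,r\,G(s)\,\ell^{r+1}. \tag{29}$$

Let $\Lambda(t)$ be the supremum of $\ell$ over $[0,t]\times N$, which is finite. By (28) and (29),
$$\Lambda(t)^r\le g(t)\equiv1+\frac{r^2\kappa}q\int_0^tG(s)\Lambda(s)^{r+1}ds.$$
Hence $(g^{-1/r})'\ge-\frac rq\kappa G$ almost everywhere. Integrating and using (10),
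$$\Lambda(t)\le g(t)^{1/r}\le\Big(1-\frac{q-1}q\,\kappa\,\mathcal E(\gamma,t)\Big)^{-1}.$$
Every eigenvalue of $Q$ is at most $q^{1/r}\Lambda\le2\Lambda$. Now (27) gives (11).

### 6.3 Step III: Construction of the Solution

If $M=\mathbb R^q$, put $B=\bar\Gamma$. If $M$ is compact, put $B=-D^2\pi$. Here $\pi:\mathbb R^l\to\mathbb R^l$ is smooth, has compact support, and is the nearest-point projection within distance $2\varrho_0$ of $M$. For $M$-valued maps, (9) is the system
$$\partial_tu=Lu+\tfrac12\sum_jB(u)(Y_ju,Y_ju).$$

Given an even cutoff function $\chi\in C_c^\infty((\mathbb R^l)^m)$, consider on $\mathbb R^d$ the system

$$\partial_tu=Lu+\frac12\chi(Y_1u,\dots,Y_mu)\sum_jB(u)(Y_ju,Y_ju),\qquad u(0,\cdot)=\psi. \tag{30}$$

*Uniqueness.* Two solutions of (9) with bounded derivative both solve (30) on $N$, if $\chi=1$ on a large enough ball. The uniqueness argument of Lemma 8.1 uses only values along $X$, so they coincide.

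*Existence.* By (6) and (10), there is $C_1>0$ such that (11) implies $|Du\,v|\le C_1|v|$ in Euclidean norms, for all $v\in TN$, $t\le\delta$ and $\gamma\in\mathcal G$. Choose $\chi=1$ on a ball so large that the cutoff is inactive on $N$ whenever $|Du\,v|\le2C_1|v|$ on $TN$. Let $u$ be the solution of (30) given by Lemma 8.1.

Let $T\le\delta$ be the largest time such that, on $[0,T]\times N$,

$$|Du\,v|\le2C_1|v|\ \text{ for }v\in TN,\qquad\operatorname{dist}(u,M)\le\varrho_0. \tag{31}$$

The second condition is omitted if $M=\mathbb R^q$. Both hold with room to spare at $t=0$. The corresponding suprema over $N$ are continuous in $t$. This is clear for compact $N$. For $N=\mathbb R^p$ it holds because $(\partial_t-Y_0)u$ and $(\partial_t-Y_0)Du$ are bounded.

For compact $M$, put $\nu=u-\pi(u)$. On $[0,T]\times N$,
$$(\partial_t-L)\nu=\tfrac12D\pi(u)\sum_jD^2\pi(u)(Y_ju,Y_ju).$$
This vector is tangent to $M$ at $\pi(u)$, and so is orthogonal to $\nu$. Hence $(\partial_t-L)|\nu|^2\le0$. Since $\nu$ is bounded and vanishes at $t=0$, Itô's formula gives $\nu=0$.

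So in either case $u$ solves (9) on $[0,T]\times N$. Steps I and II give $|Du\,v|\le C_1|v|$ there. Thus (31) still has room to spare at time $T$, which forces $T=\delta$.

*Smoothness in $\gamma$.* Since Lemma 8.1 allows any degeneracy, we may treat $\varepsilon=\pm\sqrt\gamma$ as an extra space coordinate. Let $\beta\in C_b^\infty(\mathbb R)$ be odd, with $\beta(\varepsilon)=\varepsilon$ on a large interval. Apply the lemma on $\mathbb R^{d+1}$ to (30), with the fields $\xi+\beta(\varepsilon)^2A_0$ and $\beta(\varepsilon)A_j$.

The solution is smooth in $(\varepsilon,t,x)$. By uniqueness it is even in $\varepsilon$, and agrees with the solution above when $\varepsilon^2=\gamma$. A smooth function even in $\varepsilon$ is a smooth function of $\varepsilon^2$ and the other variables (Whitney [26]). ◊

## 7 Proofs of Theorem 4.4, Corollary 4.5 and Theorem 4.6

We first compare an arbitrary martingale with an arbitrary approximate solution near the orbit $\{x_t\}$. We then supply suitable approximate solutions. In Steps I–IV, $\gamma\le1$.

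### 7.1 Step I: Comparison in a Tube

Take a chart $z$ centred at $x_\delta$. Choose $\rho\le1$ so that, on $\{|z|\le\rho\}$, the maps $\phi_{-t}$ are defined for $0\le t\le\delta$ and $\psi$ takes values in $B(y,\varrho/2)$. Put
$$\mathcal U=\{(t,\phi_{-t}z):0\le t\le\delta,\ |z|\le\rho/2\},\qquad O=\phi_{-\delta}\{|z|<\rho/4\}.$$

Start $X$ at $x\in O$, and let $T_1$ be the first time at which $\zeta_t=\phi_{\delta-t}(X_t)$ reaches $\{|z|=\rho/2\}$. The drift $\xi$ cancels in Itô's formula for $\zeta$. So until $T_1$, the drift and the quadratic variation rate of $\zeta$ are $O(\gamma)$. The exponential martingale inequality gives

$$P(T_1\le\delta)\le Ce^{-c/\gamma}. \tag{32}$$

Let $v:\mathcal U\to B(y,\varrho)$ be $C^{1,2}$, with $v(0,\cdot)=\psi$, $\sum_j|dv\,A_j|^2\le C_2$ and $|\operatorname{res}(v)|\le a$. We claim that if $\operatorname{def}(V)<1$, then

$$d(V_0,v(\delta,x))\le C\big(a+\operatorname{def}(V)+e^{-c/\gamma}\big), \tag{33}$$

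where $C$ depends on $v$ only through $C_2$.

Since $\operatorname{def}(V)<1$, we have $V_0\in B(y,\varrho)$. Let $T_2$ be the exit time of $V$ from this ball. Put $T=T_1\wedge T_2\wedge\delta$, $U_t=v(\delta-t,X_t)$, and $g(t)=E\,d(U_{t\wedge T},V_{t\wedge T})$.

The distance $d(U_T,V_T)$ is at most $2\varrho$. It vanishes outside an event of probability at most $\operatorname{def}(V)+P(T_1\le\delta)$. So $g(\delta)\le2\varrho(\operatorname{def}(V)+Ce^{-c/\gamma})$.

Apply Lemma 3.1 to the stopped processes, using $\operatorname{tn}(r)\le Cr$ on $[0,2\varrho]$:
$$g(t)\le g(\delta)+\delta a+C\int_t^\delta g(s)\,ds.$$
Gronwall's inequality gives (33).

Taking $v=v_n^\gamma$ and using (14) proves Theorem 4.4(a).

### 7.2 Step II: Martingales with Small Defect

Suppose $u^\gamma$ is a jointly continuous family of solutions on $\mathcal U$. Since $u^0(t,\phi_{-t}z)=\psi(z)$, we have $u^\gamma(\mathcal U)\subset B(y,\varrho)$ for small $\gamma$. Then $u^\gamma(\delta-t,X_t)$, stopped at $T_1$, is a $\Gamma$-martingale whose defect is bounded by (32).

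Such a family on $\mathcal U$ always exists. Embed $N$ as a closed submanifold of some $\mathbb R^d$. Cut off the vector fields outside a compact neighbourhood of the projection of $\mathcal U$ to $N$, and extend them with compact support. In normal coordinates at $y$, extend $h$ from $\bar B(y,\varrho)$ to a metric on $\mathbb R^q$ that is Euclidean at infinity. Extend $\psi$ from $\{|z|\le\rho\}$ with compact support.

The new data satisfy Hypothesis S. By Theorem 4.2(a) and (6), they have a smooth family of solutions for small $\gamma$. After decreasing $\gamma$, these map $\mathcal U$ into $B(y,\varrho)$, and so solve the original equation there. This proves Theorem 4.4(c).

### 7.3 Step III: Analytic Data

We iterate on shrinking complex domains, as in the abstract Cauchy–Kowalewski theorem [19], and stop after about $1/\gamma$ steps, as in Neishtadt [18].

Take the chart $z$ analytic, and use normal coordinates at $y$. In terms of $w(t,z)=v(t,\phi_{-t}z)$, the residual (8) is $\partial_tw-\gamma\mathcal N_t(w)$, where
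$$\mathcal N_t(w)=\sum_{i,k}a^{ik}(t,z)\big(\partial_i\partial_kw+\bar\Gamma(w)(\partial_iw,\partial_kw)\big)+\sum_ib^i(t,z)\,\partial_iw.$$
The coefficients $a^{ik},b^i$ are those of the push-forward of $\frac12\Delta$ by $\phi_t$.

Choose $\varrho_1\le\varrho$ so that $\bar\Gamma$ is holomorphic near the closed complex ball of radius $\varrho_1$. Take $\rho$ in Step I so small that $a^{ik}$, $b^i$ and $\psi$ extend holomorphically to the complex ball $|z|<\rho$, with bounds uniform in $t\in[0,\delta]$ and with $|\psi|\le\varrho_1/4$.

Suppose $w,w'$ are holomorphic and bounded by $\varrho_1$ on a ball of radius $r\le1$ about $z$. Cauchy's estimates give

$$|\mathcal N_t(w)-\mathcal N_t(w')|(z)\le C_0r^{-2}\sup|w-w'|. \tag{34}$$

Put $C_*=8C_0\delta$, and define
$$w_{-1}=0,\qquad w_{n+1}=\psi+\gamma\int_0^t\mathcal N_s(w_n)\,ds,$$
$$D_n=\{(\gamma,z)\in\mathbb C\times\mathbb C^p:\ |z|<\rho,\ \ C_*n|\gamma|<(\rho-|z|)^2\}.$$
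We claim that, for $n\ge0$, $w_n$ is holomorphic on $D_n$ and satisfies there

$$|w_n-w_{n-1}|\le\frac{\varrho_1}4\Big(\frac t{2\delta}\Big)^n,\qquad\text{and hence}\quad|w_n|\le\frac{\varrho_1}2. \tag{35}$$

This holds for $w_0=\psi$. Suppose it holds up to $n$. Let $(\gamma,z)\in D_{n+1}$, and put $r=(\rho-|z|)/(2n+2)$. Since $(1-\frac1{2n+2})^2\ge\frac n{n+1}$, every point $(\gamma,z')$ with $|z'-z|\le r$ lies in $D_n$. Also $|\gamma|r^{-2}\le4(n+1)/C_*$. So (34) gives, on $D_{n+1}$,

$$|\gamma|\,|\mathcal N_t(w_n)-\mathcal N_t(w_{n-1})|\le\frac{n+1}{2\delta}\cdot\frac{\varrho_1}4\Big(\frac t{2\delta}\Big)^n. \tag{36}$$

Integrating in $t$ proves (35) for $n+1$.

The left side of (36) is the size of the residual of $w_n$. By induction from (34), this residual is also $O(\gamma^{n+1})$ as $\gamma\to0$. The relations $\partial_tw=\gamma\mathcal N_t(w)+O(\gamma^{n+1})$ and $w(0,\cdot)=\psi$ determine the Taylor coefficients of $w$ in $\gamma$ recursively, up to order $n$. By (14), the coefficients of $w_n$ at $(t,z)=(\delta,0)$ are therefore $I_1(\delta,x_0),\dots,I_n(\delta,x_0)$, with zero constant term.

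The function $\gamma\mapsto w_n(\delta,0)$ is holomorphic and bounded by $\varrho_1/2$ on the disc of radius $R_n=\rho^2/(C_*n)$. Cauchy's estimate gives $|I_n(\delta,x_0)|\le\varrho_1R_n^{-n}$, which is the first assertion of Theorem 4.4(b).

Now put $c_1=\rho^2/(64C_*)$. For real $0<\gamma\le c_1$, take $n=\lfloor c_1/\gamma\rfloor$. Then $C_*(n+1)\gamma\le\rho^2/32$, so $D_{n+1}$ contains $\{\gamma\}\times\{|z|\le3\rho/4\}$.

On the real ball $|z|\le\rho/2$, the map $w_n$ is real and takes values in $B(y,\varrho)$. Its first spatial derivatives are bounded independently of $n$, by (35). Its residual is at most $C(n+1)2^{-n}$, by (36). Hence (33) gives
$$|\exp_y^{-1}V_0-w_n(\delta,0)|\le C\big((n+1)2^{-n}+\operatorname{def}(V)+e^{-c/\gamma}\big).$$

Finally $\gamma/R_n\le1/64$, so $w_n(\delta,0)$ differs from its Taylor polynomial of degree $n$ by at most $\varrho_164^{-n}$. After decreasing $c$, this proves (19) and completes the proof of Theorem 4.4. ◊

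### 7.4 Step IV: Random Initial Values

By Theorem 4.4(a) and (c), $H-P_n=o((|\varepsilon|+|w|)^n)$ at the origin. Since $H$ is bounded and $P_n$ has degree at most $n$, we also have $|H-P_n|\le C(|\varepsilon|+|w|)^n$ everywhere.

So $\varepsilon^{-n}(H-P_n)(\varepsilon,\varepsilon U_0)$ tends to zero and is dominated by $C(1+|U_0|)^n$. Dominated convergence proves Corollary 4.5. ◊

### 7.5 Step V: The Explicit Bound

In the setting of Theorem 4.6, let $g(t)=\sup_xd(u^\gamma(t,x),v(t,x))$. Both maps have bounded speed along the curves $t\mapsto(t,\phi_{-t}z)$; for $u^\gamma$ this follows from Lemma 8.1. So $g$ is Lipschitz, with $g(0)=0$.

Put $r_1=\operatorname{sn}^{-1}(\mathcal B)$, fix $r_2\in(r_1,r_M)$, and set
$$\bar g(t)=\int_0^t\Big(a(s)+\tfrac12e(s)\operatorname{tn}(g(s))\Big)ds.$$
Let $T\le\delta$ be the largest time such that $g\le r_2$ and $\bar g\le r_2$ on $[0,T]$.

For $t\le T$, apply Lemma 3.1 to $U_s=v(t-s,X_s)$ and $V_s=u^\gamma(t-s,X_s)$. These agree at $s=t$, so $g(t)\le\bar g(t)$. Therefore, almost everywhere on $[0,T]$,
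$$(\operatorname{sn}\bar g)'\le\cos(\sqrt\kappa\,\bar g)\Big(a+\tfrac12e\operatorname{tn}\bar g\Big)\le a+\frac\kappa2\,e\operatorname{sn}\bar g.$$
Gronwall's inequality gives $\operatorname{sn}\bar g\le\mathcal B$. So $g\le\bar g\le r_1<r_2$ on $[0,T]$. This forces $T=\delta$ and proves Theorem 4.6. ◊

## 8 Degenerate Semilinear Systems

The regularity lemma used in Section 6.3 is of a familiar type; see [11] for related probabilistic results with polynomial bounds. We need uniform bounds, so we give a proof. Write $Yu=(Y_1u,\dots,Y_mu)$.

### 8.1 Lemma

*Let $L=Y_0+\frac12\sum_jY_j^2$ on $\mathbb R^d$. Suppose that $DY_0,Y_1,\dots,Y_m$, $D\psi$ and $f$ are in $C_b^\infty$. Then the $\mathbb R^l$-valued system*
$$\partial_tu=Lu+f(u,Yu),\qquad u(0,\cdot)=\psi,$$
*has a smooth solution on $[0,\delta]\times\mathbb R^d$ whose spatial derivatives of every order $k\ge1$ are bounded. It is the only $C^{1,2}$ solution with bounded $Du$.*

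#### 8.1.a Proof of Lemma 8.1

*Uniqueness.* For any solution with bounded $Du$, the pair $(u,Yu)(t-s,X_s)$ is a square-integrable solution of the backwards SDE with Lipschitz driver $f$ and terminal value $\psi(X_t)$. Such a solution is unique (Pardoux and Peng [20]).

*Approximation.* Multiply $Y_0$ and $\psi$ by $\chi_0(x/n)$, where $\chi_0\in C_c^\infty$ equals $1$ near $0$. Add the fields $n^{-1}\partial_i$ to the list $Y_1,\dots,Y_m$, with $f$ ignoring the new entries.

The resulting system is uniformly parabolic, with scalar principal part and $C_b^\infty$ data. By the classical theory [17] it has a solution $u$ with all derivatives bounded. The bounds assumed in the lemma hold uniformly in $n$. By the Arzelà–Ascoli theorem and the equation, it suffices to bound the spatial derivatives of $u$ uniformly in $n$.

*A differential inequality.* Fix $k\ge1$. Let $\mathbf u$ and $\mathbf f$ list the derivatives $\partial^\beta$, $1\le|\beta|\le k$, of $u$ and of $f(u,Yu)$. We have
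$$[\partial^\beta,Y_j^2]=2Y_j[\partial^\beta,Y_j]+[[\partial^\beta,Y_j],Y_j].$$
The commutators on the right, and also $[\partial^\beta,Y_0]$, have order at most $k$, no zero-order term, and $C_b^\infty$ coefficients. So $|(\partial_t-L)\mathbf u|\le C(|\mathbf u|+|Y\mathbf u|)+|\mathbf f|$, and

$$(\partial_t-L)|\mathbf u|^2=2\mathbf u\cdot(\partial_t-L)\mathbf u-|Y\mathbf u|^2\le C|\mathbf u|^2-\tfrac12|Y\mathbf u|^2+2|\mathbf u||\mathbf f|. \tag{37}$$

*First derivatives.* For $k=1$ we have $|\mathbf f|\le C(|\mathbf u|+|Y\mathbf u|)$. Then (37) and the maximum principle bound $Du$.

*Higher derivatives.* It follows that $(u,Yu)$ has bounded oscillation on unit cubes. Subtract its value at the centre of a cube and apply Moser's composition estimate ([24], Chapter 13, Section 3). On every unit cube this gives

$$\int|\mathbf f|^2\le C\int\big(1+|\mathbf u|^2+|Y\mathbf u|^2\big). \tag{38}$$

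Let $\theta_t$ be the flow of $Y_0$. For $x'\in\mathbb R^d$ put
$$\mu(t,x)=\exp\big(-(1+|\theta_t(x)-x'|^2)^{1/2}\big).$$
Then $\partial_t\mu=Y_0\mu$, $|D\mu|+|D^2\mu|\le C\mu$ and $\int\mu\,dx\le C$, uniformly in $n$, $x'$ and $t\le\delta$. In particular $(\partial_t+L^*)\mu\le C\mu$.

The values of $\mu$ on a unit cube are comparable, so (38) also holds for integrals over $\mathbb R^d$ with weight $\mu$. Integrate (37) against $\mu$, and absorb the terms in $|Y\mathbf u|^2$ by Young's inequality:
$$\frac d{dt}\int\mu|\mathbf u|^2dx\le C\Big(1+\int\mu|\mathbf u|^2dx\Big).$$
Thus $\int\mu|\mathbf u|^2dx\le C$, uniformly in $n$ and $x'$. Taking $x'=\theta_t(x)$ bounds the $L^2$ norm of $\mathbf u(t,\cdot)$ on the unit cube about $x$. Since $k$ is arbitrary, Sobolev's inequality completes the proof. ◊

## 9 Future Directions

Theorem 4.2(b) concerns classical solutions of (9), through which the ILP is defined. It does not exclude a $\Gamma$-martingale with the given terminal value beyond the threshold. It would be useful to know whether the constant $q/(q-1)$ suffices for the non-Markovian terminal values considered by Picard [21], and whether a larger constant is possible when (5) is restricted to $\omega=0$. We have not determined the best exponent $c$ in (19). Section 5.2 suggests that it depends on the complex singularities of the data.
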